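\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}

\title[A short proof of finite saturation]
{A short proof of finite saturation\\ for unirational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove from first principles the theorem of Sofos and Wang that
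unirational varieties over $\Q$ have finite saturation, with a smaller
bound for the saturation number.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diophantine equations can be solved in primes by the circle method when
they have very many variables and meet suitable rank and local conditions,
as Cook and Magyar~\cite{CM} have shown. Fewer variables are needed if one
settles for almost primes; see Schindler and Sofos~\cite{SS}. On orbits of
groups, almost prime points are supplied by the affine sieve of Bourgain,
Gamburd and Sarnak~\cite{BGS} and of Salehi Golsefidy and
Sarnak~\cite{SGS}. Sofos and Wang~\cite{SW} showed that a rational
parametrisation is also enough. Later developments include the work of Wang
and Yao~\cite{WY} on singular cubic surfaces, and are surveyed by Rydin
Myerson~\cite[\S2]{RM}.

The purpose of this note is to give a short proof of the theorem of Sofos
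and Wang that quotes no result from sieve theory or arithmetic geometry.
Write $\Omega(k)$ for the number of prime factors of an integer $k$,
counted with multiplicity, and put $\Omega(0)=\infty$. If $x\in\P^n(\Q)$ has
coprime integer coordinates $x_0,\ldots,x_n$, put
\[
\Omega_{\P^n(\Q)}(x):=\Omega(x_0\cdots x_n).
\]

\begin{definition}[Saturation number, \cite{BGS,SW}]
For a variety $X\subset\P^n$ over $\Q$, let $r(X)$ be the smallest
$r\in\mathbb{N}$ for which $\{x\in X(\Q):\Omega_{\P^n(\Q)}(x)\leq r\}$ is
Zariski dense in $X$. If there is no such $r$, let $r(X)=\infty$.
\end{definition}

One calls $X$ \emph{$\Q$-unirational} when it is the target of a dominant
rational map $\P^m\dashrightarrow X$ over $\Q$.

\begin{theorem}[{Sofos--Wang \cite[Th.~1.2]{SW}}]\label{main}
Let $X\subset\P^n$ be a $\Q$-unirational variety that lies in no coordinate
hyperplane. Then $r(X)$ is finite.
\end{theorem}

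Smoothness is assumed in~\cite{SW} but will not be needed. The condition on
hyperplanes is tacit there, and it is necessary because $\Omega(0)=\infty$.
If it fails, the theorem applies once the coordinates that vanish on $X$
have been deleted, which gives the formulation in~\cite[Th.~2.4]{RM}.

\subsection{Effective saturation}
Our argument gives an explicit bound with no extra work.

\begin{theorem}\label{effective}
Let $f_0,\ldots,f_n\in\Z[x_0,\ldots,x_m]$ be non-zero forms of the same
positive degree, and suppose that $\pi=(f_0:\ldots:f_n)$ maps $\P^m$
dominantly to $X\subset\P^n$. Put $f:=f_0\cdots f_n$ and let $\|f\|$ be the
largest modulus of a coefficient of $f$. Then
\[
r(X)\leq 19\deg^2(f)+\log_2\|f\|.
\]
\end{theorem}

This implies the bound $10^5\deg^7(f)\log(2\|f\|)$ of~\cite[Th.~1.4]{SW}.
We have not optimised the term $19\deg^2(f)$. The coefficient of
$\log_2\|f\|$ cannot be lowered: the line parametrised by $(s:2^ks:t)$ has
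$\deg(f)=3$, $\|f\|=2^k$ and $r(X)\geq k$.

\subsection{Comparison with earlier proofs}
The proof in~\cite{SW} applies the Diamond--Halberstam weighted
sieve~\cite[Th.~11.1]{DH} to the square-free part of $f$, in all its
variables. It counts zeros modulo $p^2$ by the Lang--Weil estimate, and it
controls the fixed divisor in four lemmas, which rest on bounds for
discriminants and for the number of roots of a congruence.

Two steps replace all of this. First, if $c=f(\ba)\neq0$, then
$f(\ba+ct\bb)/c$ is an integer polynomial in the single variable $t$ with
constant term $1$. It has no fixed prime divisor, and varying the direction
$\bb$ gives Zariski density. Second, Lemma~\ref{sieve} shows that such a
polynomial has values with no small prime factor. Repeated factors need no
separate treatment.

A reduction to one variable, by induction instead of by lines, occurs
in~\cite[\S2]{SGS}, where the one-variable case is quoted. That case goes
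back to Brun's method, and much better constants than ours are
known~\cite{HR}. Since it contains the whole difficulty, we prove it. The
usual elementary route, even in the streamlined Brun--Hooley
form~\cite{FH}, divides the primes into ranges, truncates
inclusion--exclusion in each range, and adds up the losses with estimates of
Mertens type.

We use a single square instead. The ingredients are due to Selberg: the
$\Lambda^2\Lambda^-$ inequality, the diagonalisation of its main term and
weights linear in the logarithm are in~\cite{Sel} (see
Franze~\cite[\S\S2--3]{Fr}), and the functions $h_q$ below are a version of
his pseudo-characters~\cite{SelR}. In~\cite{Sel,Fr} the main term is
evaluated through a delay-differential equation. The treatments closest to
ours are those of Friedlander and Iwaniec, \cite[Th.~7.7]{FI} and
especially~\cite{FI2}, who obtain explicit lower bounds from Selberg's
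method by elementary inequalities. We claim no new sieve. Our observation is
that, for saturation, the main term needs only the first moment of $\log q$
and Cauchy's inequality, while the remainder can be bounded trivially. All
that we use about the distribution of primes comes from $z!\leq z^z$.

\begin{notation}
The letter $p$ denotes a prime. For a periodic function
$\varphi:\Z\to\mathbb{R}$ we write $\E[\varphi]$ for its mean over a period.
By the Chinese remainder theorem, $\E[\varphi\psi]=\E[\varphi]\E[\psi]$
whenever $\varphi$ and $\psi$ have coprime periods.
\end{notation}

\section{Sieve preliminaries}

\begin{lemma}\label{sieve}
Let $d\geq1$ be an integer, and let $F\in\Z[t]$ have degree at most $d$ and
satisfy $F(0)=1$. Let $z$ be a sufficiently large integer and put
$N:=z^{16d+3}$. Then there is an integer $t\in(N,2N]$ such that no prime
$p\leq z$ divides $F(t)$.
\end{lemma}

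\begin{proof}
Throughout, $p$ runs over the primes up to $z$, and $q,q'$ run over the
positive divisors of their product. Let $e_p(t)$ be $1$ if $p\mid F(t)$ and
$0$ otherwise. It suffices to find a real function $\Lambda$ such that
\[
S:=\Big(1-\sum_p e_p\Big)\Lambda^2
\]
is positive at some integer $t\in(N,2N]$, for then every $e_p(t)$ is zero.

Put $\delta_p:=\E[e_p]$. Since $F(0)=1$, we have $\delta_p\leq1-1/p$ and
$\delta_p\leq d/p$. The exponent of $p$ in $z!$ is at least
$\lfloor z/p\rfloor\geq z/(2p)$, and $z!\leq z^z$. Hence
$\sum_p(\log p)/p\leq2\log z$, so
\begin{equation}\label{cheb}
\sum_p\delta_p\log p\leq L:=2d\log z.
\end{equation}
Define
\[
g_p:=\frac{\delta_p}{1-\delta_p},\qquad
h_p(t):=\begin{cases}-1&\text{if }p\mid F(t),\\ g_p&\text{otherwise,}\end{cases}
\qquad
g_q:=\prod_{p\mid q}g_p,\qquad h_q:=\prod_{p\mid q}h_p.
\]
Then $\E[h_p]=0$ and $\E[h_p^2]=g_p$. Consequently $\E[h_q^2]=g_q$, and
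$\E[h_qh_{q'}]=0$ for $q\neq q'$. We take
\[
\Lambda:=\sum_q w_qh_q,\qquad\text{where}\quad w_q:=\max\{0,\,2L-\log q\}.
\]

\emph{The mean of $\Lambda^2$.}
Let $G:=\sum_qg_q=\prod_p(1+g_p)\geq1$. The terms with $p\mid q$ contribute
$Gg_p/(1+g_p)=G\delta_p$ to this sum. Thus~\eqref{cheb} gives
\[
\sum_qg_qw_q\geq\sum_qg_q\Big(2L-\sum_{p\mid q}\log p\Big)
=G\Big(2L-\sum_p\delta_p\log p\Big)\geq GL.
\]
By orthogonality and Cauchy's inequality,
\begin{equation}\label{lower}
\E[\Lambda^2]=\sum_qg_qw_q^2\geq\frac1G\Big(\sum_qg_qw_q\Big)^2\geq GL^2.
\end{equation}

\emph{The mean of $e_p\Lambda^2$.}
If $e_p(t)=1$ then $h_p(t)=-1$, and pairing $q$ with $pq$ yields
\[
\Lambda(t)=\sum_{q:\,p\nmid q}(w_q-w_{pq})h_q(t).
\]
The function on the right has a period coprime to $p$, and
$|w_q-w_{pq}|\leq\log p$. Therefore
\[
\E[e_p\Lambda^2]=\delta_p\sum_{q:\,p\nmid q}g_q(w_q-w_{pq})^2
\leq G\delta_p(\log p)^2.
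\]
By~\eqref{cheb}, the sum of these bounds over $p$ is at most
$GL\log z\leq GL^2/2$. Together with~\eqref{lower}, this shows that
\begin{equation}\label{positive}
\E[S]\geq GL^2/2\geq L^2/2.
\end{equation}

\emph{From the mean to the interval.}
We have $0\leq w_q\leq2L$, and $w_q=0$ for $q\geq z^{4d}$. Also
$|h_p|\leq p$ for all $p$ and $|h_p|\leq1$ for $p\geq2d$, so
$|h_q|\leq(2d)!$. Multiplying out therefore expresses $S$ as a sum of at
most $M:=z^{8d+1}$ functions of the form
\[
w_qw_{q'}h_qh_{q'}\qquad\text{or}\qquad-w_qw_{q'}e_ph_qh_{q'},
\]
each of period at most $M$ and of size $O_d(L^2)$. The sum of such a
function over $N$ consecutive integers is $N$ times its mean, up to an error
$O_d(ML^2)$ coming from one incomplete period. Since $N=zM^2$, we deduce
from~\eqref{positive} that
\[
\sum_{N<t\leq2N}S(t)\geq\frac{NL^2}{2}-O_d(M^2L^2)
=M^2L^2\Big(\frac z2-O_d(1)\Big).
\]
This is positive for large $z$.
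\end{proof}

\section{The proof of Theorems~\ref{main} and~\ref{effective}}

We first pass from one variable to arbitrary forms.

\begin{proposition}\label{forms}
Let $f\in\Z[x_0,\ldots,x_m]$ be a non-zero form of degree $d\geq1$, and put
$r:=19d^2+\log_2\|f\|$. If $Q\in\mathbb{C}[x_0,\ldots,x_m]$ vanishes at
every $\bx\in\Z^{m+1}$ with $\Omega(f(\bx))\leq r$, then $Q=0$.
\end{proposition}

\begin{proof}
Choose a monomial that occurs in $f$. It involves at most $d$ variables; set
the others equal to zero. What remains of $f$ is a non-zero polynomial of
degree at most $d$ in each variable, so it is non-zero at some point with
coordinates in $\{0,\ldots,d\}$. This gives $\ba\in\Z_{\geq0}^{m+1}$ such
that $c:=f(\ba)$ satisfies
\[
0<|c|\leq\|f\|(a_0+\cdots+a_m)^d\leq\|f\|d^{2d}.
\]
As $d\leq2^{d-1}$, we get $\Omega(c)\leq\log_2|c|\leq\log_2\|f\|+2d(d-1)$.

Now fix any $\bb\in\Z^{m+1}$. Since $f(\ba+ct\bb)\equiv c\pmod{ct}$ in
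$\Z[t]$, the polynomial
\[
F(t):=\frac{f(\ba+ct\bb)}{c}
\]
has integer coefficients, degree at most $d$ and constant term $1$. For each
large $z$, let $t\in(N,2N]$ be given by Lemma~\ref{sieve}. Then $F(t)\neq0$
and
\[
z^{\Omega(F(t))}\leq|F(t)|\ll_F N^d=z^{16d^2+3d}.
\]
Once $z$ exceeds the implied constant, this forces
$\Omega(F(t))\leq16d^2+3d$. Letting $z\to\infty$, we obtain infinitely many
positive integers $t$ with
\[
\Omega(f(\ba+ct\bb))=\Omega(c)+\Omega(F(t))\leq\log_2\|f\|+18d^2+d\leq r.
\]
The polynomial $Q(\ba+ct\bb)\in\mathbb{C}[t]$ vanishes at all of them, so it
is zero. Taking $t=1/c$ gives $Q(\ba+\bb)=0$. As $\bb$ was arbitrary, $Q$
vanishes on $\Z^{m+1}$, and hence $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Let $r$ be as in Proposition~\ref{forms} for $f=f_0\cdots f_n$. Suppose that
$\bx\in\Z^{m+1}$ has $\Omega(f(\bx))\leq r$. Then no $f_i(\bx)$ is zero, so
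$\pi(\bx)$ is a well-defined point of $X(\Q)$. Dividing its coordinates by
their greatest common divisor can only remove prime factors, so
$\Omega_{\P^n(\Q)}(\pi(\bx))\leq r$.

Let $H$ be any form that vanishes on
$\{x\in X(\Q):\Omega_{\P^n(\Q)}(x)\leq r\}$. By the previous paragraph,
Proposition~\ref{forms} applies to $Q:=H(f_0,\ldots,f_n)$, so $Q=0$. Since
$\pi$ is dominant, $H$ vanishes on $X$. The set in question is thus Zariski
dense in $X$, and $r(X)\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After clearing denominators, a dominant map $\P^m\dashrightarrow X$ over
$\Q$ is given by integer forms $f_0,\ldots,f_n$ of a common degree.
Multiplying them all by $x_0$ if necessary, we may take this degree to be
positive. No $f_i$ is zero, because $X$ lies in no coordinate hyperplane.
Hence Theorem~\ref{effective} applies.
\end{proof}

\begin{remark}
The argument in~\cite[\S3]{SW} also shows that the almost prime points
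approximate the image of $\P^m(\Q)$ in the real topology. The same follows
here, since $[\ba+ct\bb]\to[\bb]$ in $\P^m(\mathbb{R})$ as $t\to\infty$, for
every non-zero $\bb\in\Z^{m+1}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGS}
J. Bourgain, A. Gamburd and P. Sarnak,
\emph{Affine linear sieve, expanders, and sum-product},
Invent. Math. \textbf{179} (2010), 559--644.

\bibitem{CM}
B. Cook and \'A. Magyar,
\emph{Diophantine equations in the primes},
Invent. Math. \textbf{198} (2014), 701--737.

\bibitem{DH}
H. G. Diamond and H. Halberstam,
\emph{A higher-dimensional sieve method},
Cambridge Tracts in Mathematics 177, Cambridge University Press, 2008.

\bibitem{FH}
K. Ford and H. Halberstam,
\emph{The Brun--Hooley sieve},
J. Number Theory \textbf{81} (2000), 335--350.

\bibitem{Fr}
C. S. Franze,
\emph{Sifting limits for the $\Lambda^2\Lambda^-$ sieve},
arXiv:1012.3809.

\bibitem{FI}
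J. Friedlander and H. Iwaniec,
\emph{Opera de cribro},
Colloquium Publications 57, American Mathematical Society, 2010.

\bibitem{FI2}
J. Friedlander and H. Iwaniec,
\emph{Selberg's sieve of irregular density},
arXiv:2206.03479.

\bibitem{HR}
H. Halberstam and H.-E. Richert,
\emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{RM}
S. L. Rydin Myerson,
\emph{Almost-prime points on projective varieties, and other works},
arXiv:2612.25457.

\bibitem{SGS}
A. Salehi Golsefidy and P. Sarnak,
\emph{Affine sieve}, arXiv:1109.6432.

\bibitem{SS}
D. Schindler and E. Sofos,
\emph{Sarnak's saturation problem for complete intersections},
arXiv:1705.09133.

\bibitem{SelR}
A. Selberg,
\emph{Remarks on sieves},
Proceedings of the 1972 Number Theory Conference, University of Colorado,
Boulder, 1972, 205--216.

\bibitem{Sel}
A. Selberg,
\emph{Lectures on sieves}, Collected papers, Vol. II, Springer, 1991.

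\bibitem{SW}
E. Sofos and Y. Wang,
\emph{Finite saturation for unirational varieties},
arXiv:1710.04962.

\bibitem{WY}
Y. Wang and W. Yao,
\emph{On the saturation number for singular cubic surfaces},
arXiv:2310.14327.

\end{thebibliography}

\end{document}
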